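\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\normord}[1]{{:}\,#1\,{:}}
\newcommand{\dv}{|\!|}
\newcommand{\RTM}{\mathbf{T}}
\newcommand{\fock}{\mathfrak{F}}
\newcommand{\pp}{\mathbf{p}}
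\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\va}{\mathtt{a}}
\newcommand{\vb}{\mathtt{b}}
\newcommand{\vc}{\mathtt{c}}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newcommand{\vertex}[4]{%
\begin{tikzpicture}[scale=.6]
\path (0,-1.4) -- (0,1.4);
\draw (-1,0) -- (1,0); \draw (0,-1) -- (0,1);
\draw[fill=#1] (-1,0) circle (.27); \draw[fill=#2] (0,1) circle (.27);
\draw[fill=#3] (1,0) circle (.27); \draw[fill=#4] (0,-1) circle (.27);
\end{tikzpicture}}

\begin{document}

\title{Factorial current operators as logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bump, Hardt, and Scrimshaw that the row transfer matrices of Naprienko's free fermionic six vertex model, with two families of column parameters, are deformed half vertex operators.
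A computation in one column shows that the transfer matrices satisfy a cancellation law, and the states with at most one moving particle show that their logarithmic derivative is the generating series of the deformed current operators.
The theorem follows by integrating.
The argument uses no determinants, contour integrals, or convergence hypotheses.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Schur function can be written as a matrix coefficient of a \textit{half vertex operator}, the exponential of a linear combination of current operators on fermionic Fock space (see, \textit{e.g.},~\cite{AZ}).
It can also be written as the partition function of a free fermionic lattice model (see, \textit{e.g.},~\cite{BBF}).
These two descriptions agree one row at a time, because the \textit{row transfer matrix} of the model is itself a half vertex operator.
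When the weights depend only on the row, this is explained for five vertex models by Zinn-Justin~\cite{ZJ} and for six vertex models by Brubaker--Schultz~\cite{BS}, Korff~\cite{Korff}, and Hardt~\cite{Hardt}.

Weights that also depend on the column lead to the factorial Schur functions~\cite{BMN} and their generalizations~\cite{ABPW,Naprienko}.
Naprienko's model~\cite{Naprienko} has parameters $x,y$ in each row and $\alpha_j,\beta_j$ in column $j$.
Bump, Hardt, and Scrimshaw found the corresponding deformation $J_k$ of the current operators.
Their main result~\cite[Thm.~6.10]{BHS} is that the row transfer matrices $\RTM_+$ and $\RTM_-$ of the model and its dual satisfy
\begin{equation}
\label{eq:main}
\RTM_{\pm}(x/y|\bal;\bbe) = \exp\left( \sum_{k=1}^{\infty} \frac{x^k - (-y)^k}{k} J_{\pm k} \right).
\end{equation}
Their proof evaluates the two sides separately.
The free fermionic Lindstr\"om--Gessel--Viennot lemma~\cite[Prop.~A.2]{Naprienko} reduces the left side to determinants of one-particle coefficients, and Wick's theorem does the same for the right side.
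To exponentiate in the one-particle case, they show that the matrices of the $J_k$ are the powers of a single matrix~\cite[Prop.~6.8]{BHS}, using contour integrals and formal distributions under a convergence hypothesis.
For $\bbe = 0$, the companion paper~\cite{BHS0} replaces this last step by combinatorial arguments and keeps the others.

We will prove~\eqref{eq:main} without evaluating the exponential.
Write $T(x,u)$ for either transfer matrix at $y = -u$.
We need only two facts (Propositions~\ref{prop:cancellation} and~\ref{prop:first_order}):
\begin{subequations}
\begin{gather}
\label{eq:intro_cancel}
T(u,w)\, T(x,u) = T(x,w) = T(x,u)\, T(u,w),
\\
\label{eq:intro_first}
T(x,u) \equiv 1 + (x-u) \sum_{k=1}^{\infty} J_{\pm k} u^{k-1} \pmod{(x-u)^2}.
\end{gather}
\end{subequations}
The first comes from a three-term identity in a single column.
The second can be read off from the weights, since every moving particle contributes a factor of $x-u$.
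Together they say that $\sum_k J_{\pm k} u^{k-1}$ is the logarithmic derivative of the commuting family $T(u,0)$, and integrating gives~\eqref{eq:main}.
The proof covers both signs, every charge, and arbitrary column parameters.
It takes only definitions from earlier papers; in particular, the commutativity of the currents in~\eqref{eq:main} is one of its conclusions.

The ideas being combined here have a history.
Obtaining commuting Hamiltonians from the logarithmic derivative of a transfer matrix is a classical technique~\cite{Baxter,Luscher}.
Equation~\eqref{eq:intro_cancel} is a form of the supersymmetric cancellation property, which Naprienko~\cite{Naprienko} derived from his refined Yang--Baxter equations; he also observed that the transfer matrix is diagonal when $x+y=0$.
We prove it directly by finding an invariant subspace for two rows, in the manner of the fusion procedure~\cite{KRS}.
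Without column parameters, a precursor of~\eqref{eq:intro_first} is Korff's description~\cite{Korff} of the transfer matrix by a deformed Murnaghan--Nakayama rule that degenerates to the classical one.
Our contribution is the observation that these two facts are enough to prove~\eqref{eq:main}.

In Section~\ref{sec:currents}, we recall the Fock space and the deformed current operators.
In Section~\ref{sec:lattice}, we define the row transfer matrices and prove~\eqref{eq:intro_cancel}.
In Section~\ref{sec:half_vertex}, we prove~\eqref{eq:intro_first} and deduce the theorem.

\section{Fock space and the deformed current operators}
\label{sec:currents}

Our conventions are those of~\cite{BHS}.
Let $\bal = (\alpha_j)_{j \in \ZZ}$ and $\bbe = (\beta_j)_{j \in \ZZ}$ be indeterminates; they can be specialized at the end (Remark~\ref{rem:specialize}).
We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

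\subsection{Fermionic Fock space}

A \defn{Maya diagram} is a set $S \subseteq \ZZ$ that differs from $\ZZ_{\leqslant 0}$ in finitely many elements.
We think of $S$ as the set of sites occupied by particles.
There is a unique integer $m$, the \defn{charge}, and a unique partition $\lambda$ such that $S = \{m+\lambda_1, m-1+\lambda_2, \ldots\}$, and we call $\abs{\lambda}$ the \defn{energy}.
The \defn{fermionic Fock space} $\fock$ is the free $\QQ[\bal,\bbe]$-module with basis
\[
\ket{S} = \ket{\lambda}_m = v_{m+\lambda_1} \wedge v_{m-1+\lambda_2} \wedge \cdots,
\]
and $\bra{S}$ denotes the dual basis.
We omit the subscript $m$ when it is $0$.

The operator $\psi_i$ wedges with $v_i$ on the left, and $\psi_i^*$ is its adjoint.
The \defn{normal ordering} is $\normord{\psi_i \psi_j^*} = \psi_i \psi_j^* - [i = j \leqslant 0]$.
Thus
\begin{subequations}
\begin{equation}
\label{eq:diagonal}
\normord{\psi_j \psi_j^*} \ket{S} = \epsilon_j(S) \ket{S},
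\qquad \text{where } \epsilon_j(S) = [j \in S] - [j \leqslant 0].
\end{equation}
For $i \neq j$, the operator $\psi_i \psi_j^*$ kills $\ket{S}$ unless $j \in S$ and $i \notin S$, in which case
\begin{equation}
\label{eq:hop}
\psi_i \psi_j^* \ket{S} = (-1)^{n} \ket{S \cup \{i\} \setminus \{j\}},
\end{equation}
\end{subequations}
with $n$ the number of elements of $S$ strictly between $i$ and $j$.

We identify an operator $X$ with its matrix $\bra{S'} X \ket{S}$.
Let $\mcA_+$ (resp.\ $\mcA_-$) be the set of matrices over $\QQ[\bal,\bbe]$ that preserve the charge and never raise (resp.\ never lower) the energy.
There are finitely many Maya diagrams of each charge and energy, so matrix multiplication involves only finite sums and makes each of $\mcA_{\pm}$ an associative algebra.
Our identities are between formal power series with coefficients in one of these two algebras.

\subsection{Deformed current operators}

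The \defn{shifted powers} are determined for all $k \in \ZZ$ by $(z;\bal)^0 = (z|\bbe)^0 = 1$ and
\[
(z;\bal)^k = (1 - \alpha_k z) \, (z;\bal)^{k-1},
\qquad\qquad
(z|\bbe)^k = (z - \beta_k) \, (z|\bbe)^{k-1}.
\]
The \defn{deformed current operators} $J_k = J_k^{(\bal;\bbe)}$ of~\cite{BHS} are the modes of the normally ordered product of the two deformed fermion fields:
\begin{equation}
\label{eq:current_defn}
\sum_{k \in \ZZ} J_k z^{-k}
= \sum_{i,j \in \ZZ} z \frac{(z|\bbe)^{i-1}}{(z;\bal)^i} \cdot (1 - \alpha_j \beta_j) \frac{(z;\bal)^{j-1}}{(z|\bbe)^j} \, \normord{\psi_i \psi_j^*}.
\end{equation}
Here $(1 - \alpha_l z)^{-1}$ is expanded in powers of $\alpha_l z$ and $(z - \beta_l)^{-1}$ in powers of $\beta_l/z$.
For numerical parameters, this is the Laurent expansion on an annulus $\abs{\beta_l} < \abs{z} < \abs{\alpha_l}^{-1}$.

Define $\mcJ_{\pm}(u) = \sum_{k \geqslant 1} J_{\pm k} u^{k-1}$.
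The following is the explicit formula~\cite[Prop.~4.6]{BHS} written as a generating series.

\begin{lemma}
\label{lem:currents}
We have
\begin{align*}
\mcJ_+(u) & = \sum_{j} \frac{\beta_j}{1 - \beta_j u} \normord{\psi_j \psi_j^*}
+ \sum_{i < j} (1 - \alpha_j \beta_j) \frac{\prod_{i < l < j} (u - \alpha_l)}{\prod_{i \leqslant l \leqslant j} (1 - \beta_l u)} \psi_i \psi_j^*,
\\
\mcJ_-(u) & = \sum_{j} \frac{\alpha_j}{1 - \alpha_j u} \normord{\psi_j \psi_j^*}
+ \sum_{i > j} (1 - \alpha_j \beta_j) \frac{\prod_{j < l < i} (u - \beta_l)}{\prod_{j \leqslant l \leqslant i} (1 - \alpha_l u)} \psi_i \psi_j^*.
\end{align*}
In particular, $J_{\pm k} \in \mcA_{\pm}$ for $k \geqslant 1$.
\end{lemma}

\begin{proof}
Cancel the common factors of the shifted powers in~\eqref{eq:current_defn}.
For $i < j$, the coefficient of $\psi_i \psi_j^*$ becomes $z^{-1}$ times the stated coefficient in $\mcJ_+(z^{-1})$, and so contains only negative powers of $z$.
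For $i > j$, it becomes $z$ times the stated coefficient in $\mcJ_-(z)$, and so contains only positive powers.
For $i = j$, it is
\[
\frac{(1 - \alpha_j \beta_j) z}{(1 - \alpha_j z)(z - \beta_j)}
= \frac{\beta_j z^{-1}}{1 - \beta_j z^{-1}} + 1 + \frac{\alpha_j z}{1 - \alpha_j z}.
\qedhere
\]
\end{proof}

For $\pp = (p_1, p_2, \ldots)$, the \defn{deformed Hamiltonians} are
\[
H_{\pm}(\pp|\bal;\bbe) = \sum_{k=1}^{\infty} \frac{p_k}{k} J_{\pm k},
\]
and their exponentials are the \defn{deformed half vertex operators}.
We write $H_{\pm}(x/y|\bal;\bbe)$ for the specialization $p_k = x^k - (-y)^k$.

\section{Lattice model row transfer matrices}
\label{sec:lattice}

\subsection{The models}

Take a grid with finitely many rows and with columns indexed by $\ZZ$, decreasing from left to right.
A \defn{state} of the \defn{positive model} marks each edge as empty ($0$) or occupied ($1$), so that every vertex appears in Table~\ref{table:weights} and only finitely many horizontal edges are occupied.
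Particles are conserved at each vertex: they arrive from the top or left and leave by the bottom or right.
The \defn{negative model} is obtained by reflecting each picture in Table~\ref{table:weights} from left to right and interchanging $\alpha$ and $\beta$ in its weight.
These are the models of~\cite[Tables~1 and~2]{BHS}, except that we keep the same names for the reflected vertices.
It will be convenient to put $u = -y$ and to say that a row has parameters $(x,u)$.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\va_1 & \va_2 & \vb_1 & \vb_2 & \vc_1 & \vc_2 \\
\hline
\vertex{white}{white}{white}{white} &
\vertex{black}{black}{black}{black} &
\vertex{white}{black}{white}{black} &
\vertex{black}{white}{black}{white} &
\vertex{black}{white}{white}{black} &
\vertex{white}{black}{black}{white} \\
\hline
1 - \beta x & \alpha - u & 1 - \beta u & x - \alpha & x - u & 1 - \alpha\beta \\
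\hline
\end{array}
\]
\caption{Weights of the positive model, with $u = -y$ and with $(\alpha,\beta) = (\alpha_j,\beta_j)$ in column $j$. Occupied edges are black.}
\label{table:weights}
\end{table}

\begin{definition}
\label{def:transfer}
The \defn{normalized weight} of a vertex in column $j$ is its weight divided by the weight of $\va_1$ if $j > 0$, and by the weight of $\vb_1$ if $j \leqslant 0$.
The weight of a state is the product over its vertices, and a \defn{partition function} is a sum over all states with given boundary.
The \defn{row transfer matrix} $\RTM_{\pm}(x/y|\bal;\bbe)$ has as its entry $\bra{S'} \RTM_{\pm} \ket{S}$ the normalized partition function of one row of the positive (resp.\ negative) model with top boundary $S$ and bottom boundary $S'$.
We abbreviate
\[
T_{\pm}(x,u) = \RTM_{\pm}(x/(-u)|\bal;\bbe).
\]
\end{definition}

Stacking rows multiplies the transfer matrices, with the top row acting first.
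Only finitely many columns matter in any entry.
Indeed, let $I$ be a finite interval outside which $S$ and $S'$ both agree with $\ZZ_{\leqslant 0}$.
By conservation, a column outside $I$ has equally many occupied horizontal edges on its two sides, and this number is $0$ because it is $0$ far away.
Its vertices therefore have normalized weight $1$.
So we may restrict to the finite grid with columns $I$ and empty left and right boundaries.
Since particles move toward lower sites in the positive model and toward higher sites in the negative one, $T_{\pm}(x,u)$ is a power series over $\mcA_{\pm}$.

\begin{remark}
\label{rem:cut}
The normalization changes at $0$ because the normal ordering does.
In~\cite[Def.~6.1]{BHS} it is printed as changing at the charge $m$, but the computations there, beginning with~\cite[Lemma~6.3]{BHS}, use $0$.
The two choices differ by a scalar in each charge.
Our proof is the same if $0$ is replaced by any integer in both the normalization and the normal ordering.
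\end{remark}

\subsection{Cancellation}

We first show that a vertex with parameters $(x,u)$ placed above one with parameters $(u,w)$ imitates a single vertex with parameters $(x,w)$.
Consider one column of the positive model with unnormalized weights, and fix its top and bottom edges.

Let $e_0, e_1$ be basis vectors for the two values of a horizontal edge.
The single vertex defines a linear map $L$, which sends the value of the left edge to the weighted sum of the possible values of the right edge.
In the same way, the two stacked vertices define a linear map $L'$ on the span of the vectors $e_{hh'}$, where $h$ is the upper horizontal edge and $h'$ the lower one.
Define a linear map $F$ by
\[
F e_0 = e_{00}, \qquad\qquad F e_1 = e_{10} + e_{01}.
\]

\begin{lemma}
\label{lem:column}
We have $L' F = (1 - \beta u) F L$.
\end{lemma}

\begin{proof}
We list $L' F e_h$ in all eight cases, writing the weight of the upper vertex first in each product.
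The last column names the single vertex with left edge $h$ and the same top and bottom edges.
\[
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{4pt}
\begin{array}{ccc|l|c}
h & \text{top} & \text{bot.} & L' F e_h & \\
\hline
0 & 0 & 0 & (1-\beta x)(1-\beta u)\, e_{00} & \va_1 \\
0 & 1 & 1 & (1-\beta u)(1-\beta w)\, e_{00} & \vb_1 \\
0 & 1 & 0 & (1-\alpha\beta)(1-\beta u)\, e_{10} + (1-\beta u)(1-\alpha\beta)\, e_{01} & \vc_2 \\
0 & 0 & 1 & 0 & \text{none} \\
1 & 0 & 1 & \bigl( (x-u)(1-\beta w) + (1-\beta x)(u-w) \bigr) e_{00} & \vc_1 \\
1 & 0 & 0 & (x-\alpha)(1-\beta u)\, e_{10} + \bigl( (x-u)(1-\alpha\beta) + (1-\beta x)(u-\alpha) \bigr) e_{01} & \vb_2 \\
1 & 1 & 1 & \bigl( (\alpha-u)(1-\beta w) + (1-\alpha\beta)(u-w) \bigr) e_{10} + (1-\beta u)(\alpha-w)\, e_{01} & \va_2 \\
1 & 1 & 0 & \bigl( (\alpha-u)(1-\alpha\beta) + (1-\alpha\beta)(u-\alpha) \bigr) e_{11} = 0 & \text{none}
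\end{array}
\]
The claim is visible except in the cases $\vc_1$, $\vb_2$, and $\va_2$.
These are, respectively, the identity
\[
(x-u)(1-\beta w) + (1-\beta x)(u-w) = (1-\beta u)(x-w)
\]
and its specializations at $w = \alpha$ and at $x = \alpha$.
\end{proof}

\begin{proposition}[Cancellation]
\label{prop:cancellation}
We have
\[
T_{\pm}(u,w)\, T_{\pm}(x,u) = T_{\pm}(x,w) = T_{\pm}(x,u)\, T_{\pm}(u,w).
\]
\end{proposition}

\begin{proof}
Fix $S$ and $S'$, and restrict to a finite set of columns $I$ as above.
A finite grid of the negative model is the mirror image of one of the positive model with $\bal$ and $\bbe$ interchanged, so it is enough to treat the positive model.
Let $Z(x,w)$ be the unnormalized partition function of one row, and let $Z(x,u;u,w)$ be that of two rows, with the upper row listed first.
In column $j$, the normalizing denominators for $(x,u)$ and $(u,w)$ multiply to $1 - \beta_j u$ times the one for $(x,w)$.
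Hence, with $\kappa = \prod_{j \in I} (1 - \beta_j u)$, we must show
\begin{equation}
\label{eq:finite}
Z(x,u;u,w) = \kappa \, Z(x,w) = Z(u,w;x,u).
\end{equation}
For the first equality, start from the empty left boundary $e_{00} = F e_0$, apply Lemma~\ref{lem:column} to each column in turn, and take the coefficient of $e_{00}$.
This works for any sequence of columns and any top and bottom boundaries.

For the second, rotate the grid by $180^{\circ}$, letting each row and column carry its parameters along.
This gives a bijection on states that interchanges $\vc_1$ with $\vc_2$ and fixes the other four types.
Each row contains equally many $\vc_1$ and $\vc_2$ vertices, so the total contribution of the $\vc_1$ weights does not change.
In column $j$, the number of $\vc_1$ vertices minus the number of $\vc_2$ vertices is $[j \in S'] - [j \in S]$.
Therefore, rotation multiplies the weight of every state by
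\[
\prod_{j \in I} (1 - \alpha_j \beta_j)^{[j \in S'] - [j \in S]},
\]
a nonzero factor that is the same for one row as for two.
Since rotation reverses the order of the rows, the second equality in~\eqref{eq:finite} follows from the first for the rotated grids.
\end{proof}

\section{The deformed half vertex operators}
\label{sec:half_vertex}

The current operators appear when we expand the transfer matrix about $x = u$.

\begin{proposition}
\label{prop:first_order}
We have $T_{\pm}(x,u) \equiv 1 + (x-u) \mcJ_{\pm}(u) \pmod{(x-u)^2}$.
\end{proposition}

\begin{proof}
Consider one row of the positive model with top boundary $S$ and bottom boundary $S'$.
The occupied horizontal edges form disjoint runs, each starting at a $\vc_2$ vertex and ending at a $\vc_1$ vertex.
As $\vc_1$ has weight $x-u$, we may discard all states with two or more runs.

If there is no run, then $S' = S$ and every vertex is $\va_1$ or $\vb_1$.
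The normalized weight is
\[
\prod_{j} \left( \frac{1 - \beta_j u}{1 - \beta_j x} \right)^{\epsilon_j(S)}
\equiv 1 + (x-u) \sum_j \frac{\beta_j}{1 - \beta_j u} \, \epsilon_j(S) \pmod{(x-u)^2}.
\]
By~\eqref{eq:diagonal}, this gives the identity operator and the first sum in Lemma~\ref{lem:currents}.

There is a state with a single run, from column $j$ to column $i < j$, exactly when $j \in S$, $i \notin S$, and $S' = S \cup \{i\} \setminus \{j\}$.
After removing the factor $x-u$ from column $i$, we may set $x = u$.
Then $\va_1$ and $\vb_1$ both have weight $1 - \beta_l u$ in column $l$, so the columns outside $[i,j]$ have normalized weight $1$.
Column $j$ has weight $1 - \alpha_j \beta_j$.
A column $i < l < j$ has weight $u - \alpha_l$ if $l \notin S$ (type $\vb_2$) and $-(u - \alpha_l)$ if $l \in S$ (type $\va_2$).
So the coefficient of $x-u$ is
\[
(-1)^n (1 - \alpha_j \beta_j) \frac{\prod_{i < l < j} (u - \alpha_l)}{\prod_{i \leqslant l \leqslant j} (1 - \beta_l u)},
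\]
where $n$ counts the elements of $S$ strictly between $i$ and $j$.
By~\eqref{eq:hop}, this gives the second sum in Lemma~\ref{lem:currents}.

In the negative model, $\bal$ and $\bbe$ are interchanged and a run goes from column $j$ to a column $i > j$.
The same computation then gives $\mcJ_-(u)$.
\end{proof}

\begin{example}
For $\lambda = (1,1)$ and $\mu = \varnothing$ in charge $0$, the only state is
\[
\begin{tikzpicture}[scale=.65]
\draw (-5,0) -- (5,0);
\foreach \j in {-2,-1,0,1,2} {
  \draw (-2*\j,-1) -- (-2*\j,1);
  \draw[fill=white] (-2*\j,1) circle (.25);
  \draw[fill=white] (-2*\j,-1) circle (.25);
  \node at (-2*\j,1.8) {$\j$};
}
\foreach \j in {1,0,-2} \draw[fill=black] (-2*\j,1) circle (.25);
\foreach \j in {0,-1,-2} \draw[fill=black] (-2*\j,-1) circle (.25);
\foreach \p in {-5,-3,3,5} \draw[fill=white] (\p,0) circle (.25);
\foreach \p in {-1,1} \draw[fill=black] (\p,0) circle (.25);
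\node at (-6,0) {$\cdots$};
\node at (6,0) {$\cdots$};
\end{tikzpicture}
\]
and so
\[
\bra{\mu} T_+(x,u) \ket{\lambda} = \frac{1 - \alpha_1 \beta_1}{1 - \beta_1 x} \cdot \frac{\alpha_0 - u}{1 - \beta_0 u} \cdot \frac{x-u}{1 - \beta_{-1} u}.
\]
Dividing by $x-u$ and setting $x = u$ gives $\bra{\mu} \mcJ_+(u) \ket{\lambda}$.
The $\va_2$ vertex in column $0$ supplies the sign in $\psi_{-1} \psi_1^* \ket{\lambda} = -\ket{\mu}$.
\end{example}

\begin{theorem}[{\cite[Thm.~6.10]{BHS}}]
\label{thm:main}
For either choice of sign, the operators $J_{\pm 1}, J_{\pm 2}, \ldots$ commute with one another, and on all of $\fock$ we have
\[
\RTM_{\pm}(x/y|\bal;\bbe) = e^{H_{\pm}(x/y|\bal;\bbe)}.
\]
\end{theorem}

\begin{proof}
Put $G(x) = T_{\pm}(x,0)$.
Proposition~\ref{prop:first_order} gives $G(0) = 1$, so $G$ is an invertible power series.
Setting $w = 0$ in Proposition~\ref{prop:cancellation} gives
\[
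G(u)^{-1} G(x) = T_{\pm}(x,u) = G(x) G(u)^{-1}.
\]
Thus $G(x)$ commutes with $G(u)$.
This means that the coefficients of $G$ generate a commutative $\QQ$-algebra, over which the usual rules for $\exp$ and $\log$ apply.
Differentiating in $x$ at $x = u$ and using Proposition~\ref{prop:first_order}, we obtain
\[
\frac{d}{du} \log G(u) = G'(u) G(u)^{-1} = \sum_{k=1}^{\infty} J_{\pm k} u^{k-1}.
\]
So the $J_{\pm k}$ lie in this commutative algebra, and $\log G(x) = \sum_{k \geqslant 1} J_{\pm k} x^k / k$.
Hence
\[
\RTM_{\pm}(x/y|\bal;\bbe) = G(x) G(-y)^{-1} = \exp\left( \sum_{k=1}^{\infty} \frac{x^k - (-y)^k}{k} J_{\pm k} \right).
\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:specialize}
In any matrix entry of Theorem~\ref{thm:main}, the coefficient of each monomial in $x$ and $y$ is a polynomial in finitely many $\alpha_j$ and $\beta_j$.
The theorem therefore holds for arbitrary complex values of the column parameters.
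Each entry of the right side is then the Taylor series at $x = y = 0$ of the rational function on the left.
\end{remark}

The skew double factorial Schur functions and their duals are defined in~\cite{BHS} by
\[
s_{\lambda/\mu}(\pp\dv\bal;\bbe) = \bra{\mu} e^{H_+(\pp|\bal;\bbe)} \ket{\lambda},
\qquad\qquad
\widehat{s}_{\lambda/\mu}(\pp\dv\bal;\bbe) = \bra{\lambda} e^{H_-(\pp|\bal;\bbe)} \ket{\mu}.
\]
We recover their description as partition functions~\cite[Cor.~6.11]{BHS}.

\begin{corollary}
For $p_k = \sum_{i=1}^n \bigl( x_i^k - (-y_i)^k \bigr)$, we have
\begin{align*}
s_{\lambda/\mu}(\pp\dv\bal;\bbe) & = \bra{\mu} \RTM_+(x_n/y_n|\bal;\bbe) \cdots \RTM_+(x_1/y_1|\bal;\bbe) \ket{\lambda},
\\
\widehat{s}_{\lambda/\mu}(\pp\dv\bal;\bbe) & = \bra{\lambda} \RTM_-(x_n/y_n|\bal;\bbe) \cdots \RTM_-(x_1/y_1|\bal;\bbe) \ket{\mu}.
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to each row.
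The exponents commute, so they add.
\end{proof}

\end{document}
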